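\documentclass[leqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Lie}{\mathsf{LieGpd}}
\newcommand{\Eq}{\mathsf{EqTrGpd}}
\newcommand{\LieTr}{\mathsf{LieGpd}_{\mathsf{Tr}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Induced Actions and the Pronk--Scull Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pronk and Scull that the bicategory of representable orbifolds can be built from translation groupoids and equivariant maps alone. The proof uses the universal property of one induced action. Because a natural transformation between equivariant maps is itself an equivariant map, this property accounts for the arrows, the 2-cells, the equalities between 2-cells and the equivariant calculus of fractions.
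\end{abstract}

\maketitle

\section{Introduction}

Many orbifolds are quotients of a manifold by a Lie group, and it is natural to study them with the methods of equivariant topology. Maps present an obstacle to this. In the groupoid description of orbifolds \cite{MP}, a map from the quotient of a $G$-manifold $X$ to that of an $H$-manifold $Y$ is a span $G\ltimes X\leftarrow\cK\to H\ltimes Y$, whose middle term need not come from a group action. A 2-cell between two spans involves another such groupoid, and an equality between 2-cells involves one more. Pronk and Scull \cite[Theorem 3.4]{PS} showed that group actions and equivariant maps nevertheless suffice: for orbifold groupoids there is an equivalence of bicategories
$$
\Eq(W^{-1})\simeq\LieTr(W^{-1}).
$$

Our purpose is to give a simpler proof of this theorem. The model is the classical fact that $L$-maps out of an induced space $L\times_KS$ correspond to $K$-maps out of $S$ \cite{tD}. We replace the subgroup $K$ by the groupoid $\cK$, which the span maps to $L=G\times H$, and induce its manifold of objects up to an $L$-manifold $Z$. The legs of the span then extend to $L$-maps on $Z$. The main observation is that natural transformations extend uniquely for the same reason, since they are $L$-maps into a group on which $L$ acts by twisted conjugation. So the vertex of a diagram can be replaced by $L\ltimes Z$ while keeping its 2-cells and the equations between them. Each part of the theorem is one application of this replacement.

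The proof in \cite{PS} turns the two legs of a span into Hilsum--Skandalis bundles \cite{Mr}, inverts one, takes their tensor product, and turns the result back into a span. For 2-cells this is repeated, and the new transformations are checked by calculation. The argument also draws on a description of weak fibre products of translation groupoids and on the 2-for-3 property of essential equivalences (see \cite{PSerr}). We need none of these steps, and we also obtain injectivity on 2-cells, which is not argued separately there. Up to inverting the group coordinates, our manifold $Z$ and our extended transformations are those of \cite[Section 7]{PS}; our contribution is the argument by their universal property. When $\cK$ is a translation groupoid, $Z$ appears in the form used here in \cite[Section 5]{AC}, and induction along a groupoid homomorphism goes back to Mackey \cite{Ma}.

Farsi, Scull and Watts \cite{FSW} have since extended the theorem to arbitrary actions, in a comparison of three localizations, one of them built from the anafunctors of \cite{R1}. The extra generality in our statement is therefore not new. (We did not have the text of \cite{FSW} at hand, and compare individual steps only with \cite{PS}.) One can also treat the 2-cells with the canonical representatives of \cite{PS2,R2}. That route needs a descent theorem for natural transformations, a normal form for 2-cells and fibre products of translation groupoids, in addition to the construction of $Z$. Here the construction of $Z$ is the only geometric step, and we carry it out in full. We quote only the existence and basic description of the bicategory of fractions of Lie groupoids, which the statement of the theorem presupposes.

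Section \ref{S:back} fixes notation, and Section \ref{S:results} states the results. We construct $Z$ in Section \ref{S:ind} and prove the theorem in Section \ref{S:main}. Section \ref{S:axioms} verifies the fraction axioms for equivariant maps.

\section{Background: Translation Groupoids and Fractions}\label{S:back}

Manifolds are Hausdorff, and maps and actions are smooth. We write $\Lie$ for the 2-category of Lie groupoids, homomorphisms and natural transformations \cite{MM}. All of its 2-cells are invertible. Composition and whiskering are written by juxtaposition, and vertical composition by a dot. The objects and arrows of $\cK$ form manifolds $K_0$ and $K_1$.

\subsection{Translation Groupoids}
If a Lie group $H$ acts on $Y$, the {\em translation groupoid} $H\ltimes Y$ has objects $y\in Y$ and arrows $(h,y)\colon y\to hy$. For a homomorphism $\varphi\colon\cK\to H\ltimes Y$, we write $\varphi(z)\in Y$ for the image of an object $z$, and $\varphi(k)\in H$ for the group component of the image of an arrow $k$. Thus $\varphi$ is multiplicative on arrows, and $\varphi(z')=\varphi(k)\varphi(z)$ for $k\colon z\to z'$. A 2-cell $\varphi\Rightarrow\varphi'$ is a map $\alpha\colon K_0\to H$ such that
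\begin{align}
\alpha(z)\varphi(z)&=\varphi'(z)&&\text{for all } z\in K_0,\label{N1}\\
\alpha(z')&=\varphi'(k)\,\alpha(z)\,\varphi(k)^{-1}&&\text{for all } k\colon z\to z'.\label{N2}
\end{align}

A homomorphism $a\colon G\ltimes X\to H\ltimes Y$ is an {\em equivariant map} if its group component is given by a homomorphism $G\to H$, which we also call $a$. Translation groupoids, equivariant maps and all 2-cells between these form a 2-category $\Eq$. We use the term {\em $L$-map} for a map of $L$-manifolds that commutes with the action of a fixed group $L$.

\subsection{Essential Equivalences}
Let $W$ be the class of {\em essential equivalences}. These are the homomorphisms $v\colon\cK\to\cA$ for which the target map $K_0\times_{A_0}A_1\to A_0$ is a surjective submersion and $K_1$ is the pullback of $A_1\to A_0\times A_0$ along $v\times v$. For $\cA=G\ltimes X$ the two conditions read as follows.
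\begin{enumerate}
\item[(E1)] The map $p\colon G\times K_0\to X$, $p(g,z)=gv(z)$, is a surjective submersion.
\item[(E2)] If $gv(z)=v(z')$, there is exactly one arrow $k\colon z\to z'$ with $v(k)=g$, and it depends smoothly on $(g,z,z')$.
\end{enumerate}
An {\em orbifold groupoid} is a Lie groupoid joined to a proper \'etale one by a zig-zag of essential equivalences. It is {\em representable} if it is also joined in this way to a translation groupoid.

\subsection{Bicategories of Fractions}
In $\Lie$ the class $W$ satisfies Pronk's axioms (see \cite{P}, and \cite{R1} for groupoids that need not be \'etale):
\begin{enumerate}
\item[(BF1)] $W$ contains the equivalences.
\item[(BF2)] $W$ is closed under composition.
\item[(BF3)] If $f$ and $w\in W$ have the same codomain, there are arrows $u\in W$ and $u'$ and a 2-cell $fu\Rightarrow wu'$.
\item[(BF4)] If $w\in W$, each 2-cell $\alpha\colon wf\Rightarrow wf'$ has a {\em lifting} $(u,\beta)$, where $u\in W$, $\beta\colon fu\Rightarrow f'u$ and $w\beta=\alpha u$. For two liftings $(u_i,\beta_i)$ there are $r_1$, $r_2$ and $\varepsilon\colon u_1r_1\Rightarrow u_2r_2$ with $u_1r_1\in W$ and $\beta_2r_2\cdot f\varepsilon=f'\varepsilon\cdot\beta_1r_1$.
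\item[(BF5)] An arrow isomorphic to a member of $W$ lies in $W$.
\end{enumerate}

These axioms yield a {\em bicategory of fractions} with the same objects \cite[Section 2]{P}. Its arrows, the {\em generalized maps}, are the spans $(w,f)$ with $w\in W$. A 2-cell $(w,f)\Rightarrow(w',f')$ is a class of {\em diagrams} $(u,u',\alpha,\beta)$,
$$
\xymatrix@R=1.8em@C=3.5em{
&\cC\ar[dl]_{w}\ar[dr]^{f}\\
\cA\ar@{}[r]|{\alpha\Downarrow}&\cK\ar[u]_{u}\ar[d]^{u'}\ar@{}[r]|{\beta\Downarrow}&\cB\\
&\cC'\ar[ul]^{w'}\ar[ur]_{f'}
}
$$
with $wu\in W$. Two diagrams $(u_i,u_i',\alpha_i,\beta_i)$, $i=1,2$, lie in the same class if and only if they have a {\em comparison}. By this we mean arrows $r_1,r_2$ with $wu_1r_1\in W$, and 2-cells $\varepsilon\colon u_1r_1\Rightarrow u_2r_2$ and $\varepsilon'\colon u_1'r_1\Rightarrow u_2'r_2$, such that
\begin{equation}\label{compare}
\alpha_2r_2\cdot w\varepsilon=w'\varepsilon'\cdot\alpha_1r_1,
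\qquad
\beta_2r_2\cdot f\varepsilon=f'\varepsilon'\cdot\beta_1r_1.
\end{equation}
In our setting every such class is an invertible 2-cell, because $\beta$ is invertible. The compositions are defined by choosing squares in (BF3) and liftings in (BF4). Different choices give equivalent bicategories with the same hom-categories; see \cite{T} for these facts. We write $\LieTr(W^{-1})$ for the full sub-bicategory of $\Lie(W^{-1})$ on the translation groupoids.

\section{Statement of Results: \\ Equivariant Replacement by Induction}\label{S:results}

All of the geometry is in the following proposition, which we prove in Section \ref{S:ind}. Part (a) corresponds to \cite[Proposition 7.1]{PS}, and part (b) makes the rest of the argument formal.

\begin{prop}\label{P:ind}
Let $(v,\varphi)$ be a generalized map from $G\ltimes X$ to $H\ltimes Y$. There are a translation groupoid $\cT=(G\times H)\ltimes Z$ and a strictly commutative diagram of homomorphisms
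$$
\xymatrix@R=2em@C=3.5em{
&\cK\ar[dl]_{v}\ar[d]^{\theta}\ar[dr]^{\varphi}\\
G\ltimes X&\cT\ar[l]^-{\omega}\ar[r]_-{\psi}&H\ltimes Y
}
$$
with the following properties.
\begin{enumerate}
\item[(a)] The maps $\omega$ and $\psi$ are equivariant, and $\omega\in W$.
\item[(b)] If $a,b\colon\cT\to N\ltimes M$ are equivariant maps, every 2-cell $\alpha\colon a\theta\Rightarrow b\theta$ equals $\bar\alpha\theta$ for exactly one 2-cell $\bar\alpha\colon a\Rightarrow b$.
\end{enumerate}
\end{prop}

We call $\bar\alpha$ the {\em extension} of $\alpha$. By uniqueness, an equation between 2-cells $a\Rightarrow b$ holds as soon as it holds after whiskering with $\theta$. We will mostly use the proposition in the following form.

\begin{cor}\label{C:replace}
Let $u\colon\cK\to\cC$ and $u'\colon\cK\to\cC'$ be homomorphisms from a Lie groupoid to translation groupoids, and let $w$ be an equivariant map with $wu\in W$. Then there are a translation groupoid $\cT$, a homomorphism $\theta\colon\cK\to\cT$ with property {\rm(b)}, and equivariant maps $\bar u$, $\bar u'$ such that
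$$
\bar u\theta=u,\qquad \bar u'\theta=u',\qquad w\bar u\in W.
$$
\end{cor}

\begin{proof}
The product $\cC\times\cC'$ is the translation groupoid of the product action. Apply Proposition \ref{P:ind} to $v=wu$ and $\varphi=(u,u')$, and write $\psi=(\bar u,\bar u')$. The identity 2-cell of $w\bar u\theta=\omega\theta$ extends to a 2-cell $w\bar u\Rightarrow\omega$, so $w\bar u\in W$ by (BF5).
\end{proof}

A first consequence, proved in Section \ref{S:axioms}, is that $\Eq(W^{-1})$ exists.

\begin{lem}\label{L:axioms}
The equivariant essential equivalences satisfy {\rm(BF1)--(BF5)} in $\Eq$.
\end{lem}

Choose squares and liftings in $\Eq$, and extend these choices to $\Lie$. Equivariant data are then composed by the same formulas in both bicategories of fractions. So the inclusion induces a homomorphism $J$ which sends each span and each diagram to itself. Our proof concerns only the hom-categories, so it applies to any such choices, including the fibre products used in \cite{PS}.

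\begin{thm}\label{T:main}
The homomorphism
$$
J\colon\Eq(W^{-1})\longrightarrow\LieTr(W^{-1})
$$
is an equivalence of bicategories. It remains an equivalence when both sides are restricted to orbifold groupoids. Both statements also hold if all acting groups are required to be compact.
\end{thm}

A representable orbifold groupoid is equivalent in $\Lie(W^{-1})$ to a translation groupoid. The theorem therefore gives an equivariant description of the whole bicategory of representable orbifolds.

\section{Proofs I: The Induced Manifold}\label{S:ind}

Let $(v,\varphi)$ be as in Proposition \ref{P:ind}. Put $L=G\times H$, and let $\lambda(k)=(v(k),\varphi(k))\in L$ for $k\in K_1$. Define
$$
Z=(L\times K_0)/\!\sim,\qquad\text{where } (\ell,z')\sim(\ell\lambda(k),z)\text{ for } k\colon z\to z'.
$$
This is an equivalence relation because $\cK$ is a groupoid and $\lambda$ is multiplicative. Write $q(\ell,z)=[\ell,z]$ for the quotient map. The group $L$ acts on $Z$ by $\ell'[\ell,z]=[\ell'\ell,z]$. Since $v(z')=v(k)v(z)$, the formula $\pi[g,h,z]=gv(z)$ defines a function $\pi\colon Z\to X$.

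\begin{lem}\label{L:mfd}
The set $Z$ has a manifold structure for which $q$ is a surjective submersion, $L$ acts smoothly, and $\pi$ is a principal bundle for the subgroup $H$ of $L$.
\end{lem}

\begin{proof}
By (E1), $X$ is covered by open sets $U$ on which $p$ has a section $\sigma=(\gamma,\zeta)\colon U\to G\times K_0$. For each such section define
$$
\chi_\sigma\colon H\times U\to\pi^{-1}(U),\qquad \chi_\sigma(h,x)=[\gamma(x),h,\zeta(x)].
$$
Suppose that $x=p(g,z)$ lies in $U$. Then $g^{-1}\gamma(x)\,v(\zeta(x))=v(z)$. By (E2) there is exactly one arrow $k_{g,z}\colon\zeta(x)\to z$ with $g\,v(k_{g,z})=\gamma(x)$, and it is smooth in $(g,z)$. So $[g,h,z]$ has exactly one representative of the form $(\gamma(x),h',\zeta(x))$, the one with $h'=h\varphi(k_{g,z})$. Hence $\chi_\sigma$ is a bijection, and
\begin{equation}\label{chart}
\chi_\sigma^{-1}q(g,h,z)=\bigl(h\varphi(k_{g,z}),\,p(g,z)\bigr).
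\end{equation}
For a second section $\sigma'$, this gives the smooth transition map
$$
\chi_\sigma^{-1}\chi_{\sigma'}(h,x)=\bigl(h\varphi(k_{\sigma'(x)}),\,x\bigr).
$$
The $\chi_\sigma$ commute with the left action of $H$, so they are the local trivializations of a principal $H$-bundle over $X$. In particular, $Z$ is a Hausdorff manifold.

The map (\ref{chart}) is the diffeomorphism $(g,h,z)\mapsto(h\varphi(k_{g,z}),g,z)$ followed by $\id_H\times p$, so $q$ is a submersion. The action $L\times Z\to Z$ is smooth because its composite with the surjective submersion $\id_L\times q$ is smooth.
\end{proof}

Put $\theta(z)=[e,z]$ and $\theta(k)=\lambda(k)$. For $k\colon z\to z'$ we have $\theta(z')=\lambda(k)\theta(z)$, so this defines a homomorphism $\theta\colon\cK\to\cT=L\ltimes Z$. It has the usual universal property of induction.

\begin{lem}\label{L:univ}
Let $S$ be an $L$-manifold, and let $m\colon K_0\to S$ satisfy $m(z')=\lambda(k)m(z)$ for all $k\colon z\to z'$. There is exactly one $L$-map $\bar m\colon Z\to S$ with $\bar m(\theta(z))=m(z)$ for all $z$.
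\end{lem}

\begin{proof}
We must set $\bar m[\ell,z]=\ell\, m(z)$. This is well defined by the hypothesis on $m$, it commutes with $L$, and it is smooth because $\bar mq$ is smooth.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:ind}]
(a) Let $L$ act on $X$ and $Y$ through its two projections. Lemma \ref{L:univ} extends the object maps of $v$ and $\varphi$ to $L$-maps $Z\to X$ and $Z\to Y$, the first of which is $\pi$. With the projections of $L$, these form equivariant maps $\omega$ and $\psi$ such that $\omega\theta=v$ and $\psi\theta=\varphi$.

The map $\omega$ satisfies (E1) because $\pi$ is a surjective submersion. For (E2), let $y,y'\in Z$ satisfy $g\pi(y)=\pi(y')$. Then $(g,e)y$ and $y'$ lie in one fibre of the principal bundle $\pi$. So $y'=(g,h)y$ for exactly one $h\in H$, which depends smoothly on $(g,y,y')$.

(b) Let $L$ act on the manifold $N$ by
$$
\ell*n=b(\ell)\,n\,a(\ell)^{-1}.
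$$
Condition (\ref{N2}) for $\alpha\colon a\theta\Rightarrow b\theta$ says that $\alpha(z')=\lambda(k)*\alpha(z)$. Condition (\ref{N2}) for a 2-cell $a\Rightarrow b$ says that it is an $L$-map $Z\to N$. By Lemma \ref{L:univ}, exactly one map $\bar\alpha\colon Z\to N$ satisfies (\ref{N2}) and $\bar\alpha\theta=\alpha$. It remains to check (\ref{N1}), that is, $\bar\alpha(y)a(y)=b(y)$ for $y\in Z$. Both sides are $L$-maps $Z\to M$ when $L$ acts on $M$ through $b$. They agree on $\theta(K_0)$ by (\ref{N1}) for $\alpha$, so they are equal.
\end{proof}

\section{Proofs II: Proof of Theorem \ref{T:main}}\label{S:main}

Since $J$ is the identity on objects, we have to show that it is essentially surjective, full and faithful on each hom-category.

\smallskip
{\em Essentially surjective.} Given a generalized map $(v,\varphi)$, Proposition \ref{P:ind} provides an equivariant one $(\omega,\psi)$. The diagram $(\id_\cK,\theta,\id,\id)$ represents an invertible 2-cell $(v,\varphi)\Rightarrow(\omega,\psi)$.

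\smallskip
{\em Full.} Let $(u,u',\alpha,\beta)$ be a diagram in $\Lie$ between equivariant spans $(w,f)$ and $(w',f')$. Apply Corollary \ref{C:replace} to $u$, $u'$ and $w$, and extend $\alpha$ and $\beta$. The result $(\bar u,\bar u',\bar\alpha,\bar\beta)$ is a diagram in $\Eq$. It represents the given 2-cell, by the comparison with $r_1=\id$, $r_2=\theta$ and identity 2-cells.

\smallskip
{\em Faithful.} Suppose that two diagrams $(u_i,u_i',\alpha_i,\beta_i)$ in $\Eq$ from $(w,f)$ to $(w',f')$ have a comparison $(r_1,r_2,\varepsilon,\varepsilon')$ in $\Lie$. Apply Corollary \ref{C:replace} to $r_1$, $r_2$ and $wu_1$, and extend $\varepsilon$ and $\varepsilon'$. Then $wu_1\bar r_1\in W$, and the equations (\ref{compare}) hold for $(\bar r_1,\bar r_2,\bar\varepsilon,\bar\varepsilon')$ because they hold after whiskering with $\theta$. So the two diagrams have a comparison in $\Eq$.

\smallskip
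{\em Restrictions.} The vertex of a span, a diagram or a comparison has an essential equivalence to the source object $\cA$. It is therefore an orbifold groupoid whenever $\cA$ is one. So restricting to orbifold groupoids, before or after forming fractions, leaves the hom-categories between them unchanged. Finally, every acting group introduced here or in Section \ref{S:axioms} is a finite product of given ones, so the proof applies without change to compact groups.\qed

\section{Proofs III: The Equivariant Fraction Axioms}\label{S:axioms}

\begin{proof}[Proof of Lemma \ref{L:axioms}]
Axioms (BF1), (BF2) and (BF5) are inherited from $\Lie$. For each of the other conditions we start with equivariant data, take a solution in $\Lie$, and apply Corollary \ref{C:replace}:
\begin{itemize}
\item for (BF3), to $u$, $u'$ and the identity;
\item for the existence of a lifting in (BF4), to $u$, $u$ and the identity;
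\item for the condition on two liftings in (BF4), to $r_1$, $r_2$ and $u_1$.
\end{itemize}
This gives equivariant arrows with $\bar u\in W$ in the first two cases and $u_1\bar r_1\in W$ in the third. The 2-cell of the solution extends by property (b). The two equations in (BF4) hold for the extensions because they hold after whiskering with $\theta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A. Angel and H. Colman, {\em $G$-category versus orbifold category}, arXiv:2208.12882.

\bibitem{tD} T. tom Dieck, {\em Transformation Groups}, de Gruyter, Berlin, 1987.

\bibitem{FSW} C. Farsi, L. Scull and J. Watts, {\em Bicategories of action groupoids}, arXiv:2208.01281.

\bibitem{Ma} G. W. Mackey, {\em Ergodic theory and virtual groups}, Math. Ann. {\bf 166} (1966), 187--207.

\bibitem{MM} I. Moerdijk and J. Mr\v{c}un, {\em Introduction to Foliations and Lie Groupoids}, Cambridge University Press, 2003.

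\bibitem{MP} I. Moerdijk and D. Pronk, {\em Orbifolds, sheaves and groupoids}, $K$-Theory {\bf 12} (1997), 3--21.

\bibitem{Mr} J. Mr\v{c}un, {\em Stability and invariants of Hilsum--Skandalis maps}, Ph.D. thesis, Utrecht University, 1996; arXiv:math/0506484.

\bibitem{P} D. Pronk, {\em Etendues and stacks as bicategories of fractions}, Compositio Math. {\bf 102} (1996), 243--303.

\bibitem{PS} D. Pronk and L. Scull, {\em Translation groupoids and orbifold cohomology}, Canad. J. Math. {\bf 62} (2010), 614--645; arXiv:0705.3249.

\bibitem{PSerr} D. Pronk and L. Scull, {\em Erratum: Translation groupoids and orbifold cohomology}, Canad. J. Math. {\bf 69} (2017), 851--853.

\bibitem{PS2} D. Pronk and L. Scull, {\em Bicategories of fractions revisited: towards small homs and canonical 2-cells}, Theory Appl. Categ. {\bf 38} (2022); arXiv:1908.01215.

\bibitem{R1} D. M. Roberts, {\em Internal categories, anafunctors and localisations}, Theory Appl. Categ. {\bf 26} (2012), 788--829.

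\bibitem{R2} D. M. Roberts, {\em The elementary construction of formal anafunctors}, arXiv:1808.04552.

\bibitem{T} M. Tommasini, {\em Some insights on bicategories of fractions: representations and compositions of 2-morphisms}, Theory Appl. Categ. {\bf 31} (2016); arXiv:1410.3990.

\end{thebibliography}

\end{document}
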